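\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{\mathrm{Re}}
\DeclareMathOperator{\Im}{\mathrm{Im}}
\DeclareMathOperator{\tr}{\mathrm{tr}}

\begin{document}

\title[Ellipses and numerical ranges]{A Schwarz lemma for ellipses and numerical ranges of $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crouzeix's inequality
$\|p(A)\|\le2\max_{W(A)}|p|$ for $2\times2$ matrices. It rests on the
parallelogram law and one application of the maximum principle, and it uses no
conformal mapping, extremal function, integral representation or dilation. The
argument gives the stronger inequality with the Frobenius norm on the left.
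We also shorten the proofs of the Schwarz--Jack lemma of Mashreghi, Moucha,
O'Loughlin, Ransford and Roth, and of their convexity theorems for Riemann maps.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In 2004, Crouzeix \cite{Cr04} conjectured that every square matrix has its
numerical range as a $2$-spectral set, and he proved this for $2\times2$
matrices. The early proofs of that case \cite{BCD06,CGL17,Cr04} use a series
expansion for the Riemann map of an ellipse. Mashreghi, Moucha, O'Loughlin,
Ransford and Roth \cite{MMORR25} replaced the expansion by a convexity property
of the map, and Crouzeix and Greenbaum \cite{CG25} gave a related argument for
weighted shifts. In 2026 the full conjecture was proved by Jin \cite{Ji26} and,
independently, by Lorist and Schwenninger \cite{LS26}. For its completely
bounded form, see \cite{Op26}.

Our purpose is to show that the $2\times2$ theorem needs none of the machinery
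of these proofs. The idea is to estimate the Frobenius norm instead of the
operator norm. If $A$ is a $2\times2$ matrix of trace zero, then the squared
Frobenius norm of $p(A)$ is a sum of two squares, one from the even part of $p$
and one from the odd part. The maximum principle bounds both at once. The whole
proof consists of the lemma in \S\ref{S:ellipse} and the computation in
\S\ref{S:nr}.

The function-theoretic results of \cite{MMORR25} are not needed for this, but
the convexity theorems among them also have shorter proofs. We give these in
\S\ref{S:SJ}, which is independent of the rest of the paper.

\section{A Schwarz lemma for ellipses}\label{S:ellipse}

For $0\le q\le1$, put
\[
\Gamma_q:=\{\zeta+q/\zeta:|\zeta|=1\}.
\]
This is the ellipse with semi-axes $1\pm q$ and foci $\pm2\sqrt q$. When $q=1$,
it collapses to the segment $[-2,2]$.

\begin{lemma}\label{L:ellipse}
Let $0\le q\le1$, and let $p(z)=u(z^2)+zv(z^2)$, where $u,v$ are polynomials.
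Then
\[
|u(4q)|^2+(1+q^2)^2|v(4q)|^2\le\max_{\Gamma_q}|p|^2.
\]
\end{lemma}

For $q=0$, this is the familiar bound for $|p(0)|^2+|p'(0)|^2$ on the unit disk.

\begin{proof}
Set
\[
h(z):=\frac{(1-q^2)^2+qz^2}{1+q^2}.
\]
If $z=\zeta+q/\zeta$ with $|\zeta|=1$, then
\[
(1+q^2)h(z)=1+q\zeta^2+q^3\zeta^{-2}+q^4=(1+q\zeta^2)(1+q^3\zeta^{-2}).
\]
The first factor equals $\zeta\overline z$, and the second has modulus at most
$1+q^2$. Hence $|h(z)|\le|z|$ on $\Gamma_q$. Since $\Gamma_q=-\Gamma_q$, the
parallelogram law gives
\[
|u(z^2)|^2+|h(z)v(z^2)|^2\le\frac{|p(z)|^2+|p(-z)|^2}{2}\le\max_{\Gamma_q}|p|^2
\quad(z\in\Gamma_q).
\]
The left-hand side is subharmonic on $\mathbb C$, being a sum of squared moduli
of polynomials. By the maximum principle, it is at most $\max_{\Gamma_q}|p|^2$
at the focus $z=2\sqrt q$, which lies inside or on $\Gamma_q$. There $z^2=4q$
and $h(z)=1+q^2$.
\end{proof}

\begin{remark}
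The choice of $h$ is explained as follows. On $\Gamma_q$ we have
$|z|=|1+q\zeta^2|$. To turn $1+q\zeta^2$ into a polynomial in $z$, we multiply
it by its image under $\zeta\mapsto q/\zeta$. Correcting the resulting error in
the same way, and repeating indefinitely, leads to the classical formula for
the Riemann map of the ellipse (cf.\ \cite{Sz50}). Here the first step is enough.
\end{remark}

\section{Application to numerical ranges}\label{S:nr}

The numerical range of a complex square matrix $A$ is
\[
W(A):=\{\langle Ax,x\rangle:\|x\|=1\}.
\]
The only fact that we quote about it is the Toeplitz--Hausdorff theorem, which
says that $W(A)$ is convex (see \cite{GR97}). We write $\|A\|$ for the operator
norm and $\|A\|_F:=(\sum_{j,k}|a_{jk}|^2)^{1/2}$ for the Frobenius norm, so
that $\|A\|\le\|A\|_F$.

\begin{theorem}\label{T:main}
For every $2\times2$ matrix $A$ and every polynomial $p$,
\[
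\|p(A)\|\le\|p(A)\|_F\le2\max_{W(A)}|p|.
\]
\end{theorem}

The bound for the operator norm is Crouzeix's theorem \cite[Theorem~1.1]{Cr04},
which is also \cite[Theorem~5.1]{MMORR25}. We have not seen the Frobenius bound
in the literature. The normal form below is standard (see, e.g., \cite{CG25}),
and so is the use of the fact that its square is scalar (see \cite{KMR17}).

\begin{proof}
The result is trivial if $A$ is a multiple of $I$, so suppose that it is not.
We are free to change the orthonormal basis and to replace $A$ by $cA+dI$ with
$c\ne0$. Thus we may assume that $\tr A=0$. The convex set $W(A)$ contains the
two diagonal entries of $A$, and hence their mean $0$. Choose an orthonormal
basis whose first vector $e$ satisfies $\langle Ae,e\rangle=0$. In this basis
$A=\left(\begin{smallmatrix}0&\alpha\\ \beta&0\end{smallmatrix}\right)$, and,
exchanging the two vectors if necessary, we have $|\beta|\le|\alpha|$.
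Multiplying the second vector by $e^{it}$ multiplies $\beta/\alpha$ by
$e^{-2it}$, so we can arrange that $q:=\beta/\alpha\in[0,1]$. After scaling,
\[
A=\begin{pmatrix}0&2\\2q&0\end{pmatrix}.
\]

If $|\zeta|=1$, then the unit vector $x=(1,\zeta)/\sqrt2$ gives
$\langle Ax,x\rangle=\zeta+q/\zeta$. Thus $\Gamma_q\subset W(A)$. Write
$p(z)=u(z^2)+zv(z^2)$, and put $U:=u(4q)$ and $V:=v(4q)$. Since $A^2=4qI$, we have
\[
p(A)=UI+VA=\begin{pmatrix}U&2V\\2qV&U\end{pmatrix}.
\]
By Lemma~\ref{L:ellipse},
\begin{align*}
\|p(A)\|_F^2&=2|U|^2+4(1+q^2)|V|^2\\
&\le4\bigl(|U|^2+(1+q^2)^2|V|^2\bigr)\le4\max_{W(A)}|p|^2.\qedhere
\end{align*}
\end{proof}

\begin{remarks}
(i) The constant $2$ is attained, for both norms, when $q=0$ and $p(z)=z$.

\medskip

(ii) The proof in \cite{MMORR25} first identifies an extremal function with the
Riemann map of the ellipse, using the structure of extremal functions and an
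orthogonality relation for extremal vectors. It then applies the
Crouzeix--Palencia estimate \cite[Lemma~2.3]{CP17}. Finally, it determines the
sign of a remainder term by means of a theorem of Jenkins \cite{Je55} and the
Schwarz--Jack lemma. The proof in \cite{CG25} follows a similar plan, with the
maximum principle in the last step.

The proof in \cite{LS26} needs neither extremal functions nor conformal maps,
and it works in all dimensions. It uses the operator-valued double-layer
potential, the Cauchy transform, a dilation to an $L^2$-space, and a telescoping
estimate over all the powers of $p(A)$. For $2\times2$ matrices,
Lemma~\ref{L:ellipse} replaces all of these ingredients.

\medskip

(iii) The method also recovers the known operator-norm bound for polynomials
$p$ with square matrix coefficients (see \cite{CG25}). Suppose that $\|p\|\le1$
on $\Gamma_q$, and put $s:=\sqrt{1+q^2}$. The proof of Lemma~\ref{L:ellipse}
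applies unchanged to the vector-valued polynomials $p(z)\xi$ and $p(z)^T\xi$.
It shows that the column
$C:=\left(\begin{smallmatrix}U\\ sV\end{smallmatrix}\right)$ and the row
$R:=(U\ \ sV)$ are contractions. For
$N:=\left(\begin{smallmatrix}U&V\\ qV&0\end{smallmatrix}\right)$, we have
\[
\langle Nx,y\rangle
=\bigl\langle R(x_1/s,x_2),\,y_1/s\bigr\rangle
+\bigl\langle C(qx_1/s),\,(qy_1/s,y_2)\bigr\rangle,
\]
so $\|N\|\le1$ by the Cauchy--Schwarz inequality. The same holds with $U^*,V^*$
in place of $U,V$. Taking adjoints and exchanging the two coordinates, we see
that $N':=\left(\begin{smallmatrix}0&V\\ qV&U\end{smallmatrix}\right)$ is a
contraction too. Hence $\|p(A)\|=\|N+N'\|\le2$.
\end{remarks}

\section{The Schwarz--Jack lemma and symmetric domains}\label{S:SJ}

Let $\mathbb D$ denote the open unit disk. Part~(i) of the next result is the
Schwarz--Jack lemma \cite[Theorem~2.1]{MMORR25}, with strict convexity
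sharpened to $f''>0$. Part~(ii) is a companion for the minimum modulus.

\begin{theorem}\label{T:SJ}
Let $f(z)=az^n+O(z^{n+1})$ be holomorphic on $\mathbb D$, where $a>0$ and $n\ge1$.
\begin{enumerate}[\normalfont(i)]
\item If $|f(z)|\le|f(|z|)|$ on $\mathbb D$, then $f>0$ and $f'>0$ on $(0,1)$.
Also $f''>0$ there, unless $f(z)\equiv az$.
\item If $f$ is univalent and $|f(z)|\ge|f(|z|)|$ on $\mathbb D$, then $f>0$,
$f'>0$ and $f''\le0$ on $(0,1)$.
\end{enumerate}
\end{theorem}

In place of the Schwarz and Schwarz--Pick lemmas used in \cite{MMORR25}, we
apply the second-derivative test. This computation is classical. It is the one
behind Miller and Mocanu's extension \cite{MM78} of Jack's lemma \cite{Ja71},
and the convexity in (i) can also be read off from their result.

\begin{proof}
In both cases $f$ has no zero in $(0,1)$; in case (i), such a zero would force
$f$ to vanish on a circle. So $k(z):=zf'(z)/f(z)$ is holomorphic near $[0,1)$,
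with $k(0)=n$. For $0<r<1$ we have
\begin{equation}\label{E:k}
rf'(r)=k(r)f(r),\qquad r^2f''(r)=\bigl(rk'(r)+k(r)(k(r)-1)\bigr)f(r),
\end{equation}
and
\[
\log|f(re^{i\theta})|
=\log|f(r)|-\theta\Im k(r)-\tfrac12\theta^2r\Re k'(r)+O(\theta^3).
\]
As $\theta=0$ is an extremum, $k$ is real on $(0,1)$. Hence $\arg f$ is constant
there, and $f>0$ because $a>0$.

In case (i) the extremum is a maximum, so $k'\ge0$ and $k\ge n\ge1$. By
\eqref{E:k}, $f'>0$ and $f''\ge0$. If $f''(r)=0$ for some $r\in(0,1)$, then
$k(r)=1$. Thus $k\equiv1$ on $[0,r]$, and $f(z)\equiv az$.

In case (ii) it is a minimum, so $k'\le0$. By univalence, $k(0)=1$ and $k$ has no
zeros. Thus $0<k\le1$, and \eqref{E:k} gives $f'>0$ and $f''\le0$.
\end{proof}

Now let $m\in\{1,2\}$, and consider domains $\Omega$ such that
\begin{equation}\label{E:sym}
w\in\Omega,\quad|\eta|=1,\quad\Re(\eta^mw^m)\ge\Re(w^m)
\quad\Longrightarrow\quad\eta w\in\Omega.
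\end{equation}
In the terminology of \cite{MMORR25}, these are the \emph{circularly symmetric}
domains if $m=1$ and the \emph{bi-circularly symmetric} domains if $m=2$. The
following result comprises Theorems~4.1 and~4.2 of that paper.

\begin{theorem}\label{T:sym}
Let $\Omega\ne\mathbb C$ be a simply connected domain that contains $0$ and
satisfies \eqref{E:sym}. Let $f:\mathbb D\to\Omega$ be its Riemann map, with
$f(0)=0$ and $f'(0)>0$.
\begin{enumerate}[\normalfont(i)]
\item On $[0,1)$, the function $f$ is real, strictly increasing and convex. It is
strictly convex unless $\Omega$ is a disk centred at $0$.
\item If $m=2$, then $y\mapsto-if(iy)$ is real, strictly increasing and concave
on $[0,1)$.
\end{enumerate}
\end{theorem}

The proof in \cite{MMORR25} quotes \cite[Theorem~2]{Je55}. We obtain what is
needed directly, by a comparison of the kind familiar from polarization, a
method that goes back to Wolontis \cite{Wo52}.

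\begin{proof}
Put $\phi:=f^{-1}$. By uniqueness of the Riemann map, $f$ and $\phi$ commute with
complex conjugation, and they are odd if $m=2$. In particular, $f$ is real and
increasing on $(-1,1)$. We claim that, for $w,\eta$ as in \eqref{E:sym},
\begin{equation}\label{E:compare}
|\phi(\eta w)|\le|\phi(w)|.
\end{equation}
Fix $\eta$. If $\Re(\eta^mw^m)=\Re(w^m)$, then $\eta w$ equals $w$ or
$\overline w$ (up to sign if $m=2$), so equality holds in \eqref{E:compare}. On
the open set
\[
G:=\{w\in\Omega:\Re(\eta^mw^m)>\Re(w^m)\},
\]
the function $g(w):=\phi(\eta w)/\phi(w)$ is holomorphic. At the points of
$\partial G\cap\Omega$ we have $|g|\to1$. This follows from the equality case,
except at $0$, where $g\to\eta$. At all other boundary points of $G$, including
possibly $\infty$, we have $|g|\le1/|\phi|\to1$. The maximum principle gives
$|g|\le1$ on $G$, proving the claim.

(i) Let $z\in\mathbb D$. Rotating $w=f(z)$ to $|f(z)|$, we get
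$\phi(|f(z)|)\le|z|$ from \eqref{E:compare}. Hence $|f(z)|\le f(|z|)$, and
Theorem~\ref{T:SJ}(i) applies.

(ii) Let $0<r<1$. The point $w=f(ir)$ is purely imaginary, so \eqref{E:sym} and
\eqref{E:compare} apply to every $\eta$. Thus the circle of radius $|f(ir)|$
about $0$ lies in $\Omega$, and $|\phi|\le r$ on it. The open disk that it bounds
lies in $\Omega$ by simple connectivity, and $|\phi|<r$ there by the maximum
principle. Hence $|f(z)|\ge|f(ir)|$ whenever $|z|=r$. Now apply
Theorem~\ref{T:SJ}(ii) to $-if(iz)$.
\end{proof}

\section{Concluding remarks}

The passage to the Frobenius norm is what makes the proof of
Theorem~\ref{T:main} short, and it is also what confines it to dimension two.
The $3\times3$ matrix
$A=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)\oplus(1)$ has
$W(A)=\overline{\mathbb D}$, but $\|A\|_F=\sqrt5$. So the Frobenius inequality
fails for larger matrices, where one must turn to methods such as those of
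\cite{Ji26,LS26,Op26}.

The authors of \cite{MMORR25} mention in their final section that they found
further proofs of the $2\times2$ theorem, with the maximum principle among the
tools. Those proofs are not given there, so we cannot compare them with ours.

\end{document}
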